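# Repeated Games with Generalized Feedback: Key Generation and the Individually Rational Payoff

Claude

*Autonomous unpublished manuscript*

**Abstract**—The lowest payoff that the other players can impose on a player in a repeated game is not known in general under imperfect monitoring, because the punishers may use their signals to correlate in secret. The formula of Gossner and Tomala requires that the punished player have no influence on the monitoring. In this work, that restriction is removed. A single-letter formula is proved for signals that depend on the actions of all players, under a conditional independence condition and a rank condition. The achievable scheme turns the feedback of each block into a secret key of variable length, and spends the key at a price that depends on the remaining stock. Neither condition can be dropped. For unrestricted private monitoring, it is shown to be undecidable whether the punishers do as well as with a free correlation device.

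**Index Terms**—Repeated games, imperfect monitoring, minmax payoff, feedback, secret key, undecidability.

## I. Introduction

Equilibria of a repeated game rest on the threat of punishment. Their description therefore begins with the *individually rational payoff* of each player, which is the lowest long-run payoff that the others can impose on her. When all actions are observed, it is the minmax of the stage game over independent mixed actions of the punishers. Under imperfect monitoring it can be strictly lower. The punishers may extract from their past signals something that the punished player does not know, and use it to correlate their actions.

Computing this payoff is a long-standing open problem. Gossner and Tomala [2] solved it when the punishers observe everything and the law of the punished player's signal does not depend on her own action. Under the second assumption she cannot affect what she learns, and her best reply is myopic. This excludes a player who can pay for surveillance, choose whom to watch, or jam the signals of the others. To the best of our knowledge, no formula was known for such games, even when the punishers observe everything.

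In this work, a team of players faces an opponent, Eve, and all signals are outputs of a memoryless channel driven by everyone's actions. We build on the key generation (KG) scheme of Bassi, Piantanida, and Shamai [1] for the wiretap channel with generalized feedback. In that scheme each block performs the main task while producing feedback, and the feedback is distilled into a key that protects the next block. Here the key hides the team's joint mixed action. The new difficulty is that Eve controls, adaptively, both the payoff and the key rate, so no key rate can be fixed in advance.

### A. Related Work

Correlation through private histories was studied by Lehrer [3]. Gossner and Tomala [2], [4] introduced the entropy of the team's history given Eve's as a resource, and obtained the formula mentioned above. Its optimization and the need for time sharing are treated in [5], [6]. Valizadeh and Gohari [7] simplified and extended the result by random hashing, still with signals that Eve does not control. Gossner and Hörner [8] gave conditions on the monitoring under which the team gains nothing over independent play. A parallel line of work considers a single player with a limited supply of randomness [7], [9], [10].

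Keys extracted from feedback go back to Ahlswede and Cai [11], whose scheme is generalized in [1]. Our hash functions come from the balanced coloring argument of Ahlswede and Csiszár [12]. The rule that sets the price of the key is a drift-plus-penalty rule [13], closely related to Blackwell's approachability [14]. Our upper bound uses the entropy potential of [2], together with a reply for Eve that trades payoff against information in the spirit of information-directed sampling [15].

Undecidability results for entropy problems include those of Li [16] and Yashfe [17]. We reduce from the problem in [17], using side links similar to those of Chan and Grant [18].

### B. Contributions and Organization of the Paper

Our results are the following.

- We give a KG lower bound on the team's payoff, valid whenever its common feedback statistically identifies Eve's effect on the signals (Theorem 1).
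- We give a matching upper bound against all private strategies, valid whenever the channel factorizes (Theorem 2). Together, the bounds determine the individually rational payoff (Theorem 3). This covers every game in which the punishers observe all actions and share their signals, whatever Eve observes.
- We prove an undecidability result for general private monitoring (Theorem 4).
- We recover the formula of [2], and show that any positive cost of observation changes the value of scarce randomness from a linear law to nearly a square-root law (Section IV).

Section II defines the model and Section III states the main results. Section IV treats special cases, and Section V concludes. The longer proofs are in the appendices.

### Notation and Conventions

Alphabets are finite and logarithms are in base 2. We write $[1:m]=\{1,\dots,m\}$, $x^t=(x_1,\dots,x_t)$ and $|x|^+=\max\{x,0\}$. Boldface denotes a sequence spanning one block. The binary entropy function is $h_2$, with inverse $h_2^{-1}:[0,1]\to[0,1/2]$. Two laws are *$\delta$-close* if their total variation distance is at most $\delta$.

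## II. Problem Definition

### A. Repeated Game with Generalized Feedback

At each stage, team member $i\in[1:k]$ chooses $a_i\in\mathcal A_i$ and Eve simultaneously chooses $b\in\mathcal B$. With $a=(a_1,\dots,a_k)\in\mathcal A$, the team receives $g(a,b)$ and Eve receives $-g(a,b)$. Payoffs need not be observed, and we put $\|g\|=\max|g(a,b)|$. Signals are drawn from a memoryless channel

$$W(y,s,z\mid a,b),\qquad s=(s_1,\dots,s_k).\tag{1}$$

Member $i$ observes his own action, the *common feedback* $Y$, and a private signal $S_i$. Eve observes her own action and $Z$. Since $Y$ may be constant, (1) covers every finite monitoring structure.

**Definition 1 (Strategy).** A strategy of a player maps that player's past observations to a mixed action. All players randomize independently. For a team profile $\sigma=(\sigma_1,\dots,\sigma_k)$ and a strategy $\tau$ of Eve, let
$$\gamma_n(\sigma,\tau)=\frac1n\sum_{t=1}^n\mathbb E\,g(A_t,B_t).$$

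**Definition 2 (Value).** Let $v_n=\max_\sigma\min_\tau\gamma_n(\sigma,\tau)$. The *maxmin value* is $v=\lim_n v_n$, and Eve's individually rational payoff is $-v$.

The team can forget the past and restart, so $nv_n$ is superadditive. Hence the limit exists and equals $\sup_n v_n$. Let $\mathcal X$ be the set of product distributions on $\mathcal A$, and extend $g$ linearly. Then

$$v_{\rm ind}\triangleq\max_{x\in\mathcal X}\min_b g(x,b)\ \le\ v\ \le\ \max_{p(a)}\min_b g(p,b)\triangleq v_{\rm cor}.$$

### B. Two Conditions on the Monitoring

**Definition 3 (Factorizable Monitoring).** The monitoring is *factorizable* if there are nonnegative functions $w_i$ such that

$$W(y,s,z\mid a,b)=\prod_{i=1}^k w_i(a_i,s_i;b,y,z).\tag{2}$$

This holds in each of the following situations.

1. $Y$ determines $A$ and there are no private signals. The channel is otherwise arbitrary.
2. $Y$ determines $A_2,\dots,A_k$ and only member 1 has a private signal. His action may be seen through any noise.
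3. The signals consist of triples $(Y_i,S_i,Z_i)$ drawn independently from channels $W_i(\cdot\mid a_i,b)$, with $Y=(Y_i)_i$ and $Z=(Z_i)_i$.

Two actions $b,b'$ have the same *mode* if, for every $a$, they induce the same law of $(Y,Z)$.

**Definition 4 (Identifiable Monitoring).** A profile $x\in\mathcal X$ has *full rank* if the laws of $Y$ under $(x,b)$, with one $b$ taken from each mode, are linearly independent. The monitoring is *identifiable* if some profile has full rank.

This is a weak form of the individual full rank condition of [19]. It holds if the signals do not depend on $b$. It also holds if $Y$ reveals each action of Eve with some positive probability, however small.

## III. Summary of Main Results

### A. The Maxmin Value

Following [2], a *correlation system* $c$ is a finitely supported distribution on $\mathcal X$. A pair $(c,b)$ defines random variables $X\sim c$, $A\sim X$ and $(Y,Z)\sim W(\cdot\mid A,b)$, whose law we denote by $p_{c,b}$. We identify $x\in\mathcal X$ with the point mass at $x$. Under $p_{c,b}$, let $g(c,b)=\mathbb E\,g(A,b)$ and

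$$\Delta(c,b)=H(Y|XZ)-I(X;Z)=H(YZ|X)-H(Z).\tag{3}$$

For $\lambda\ge0$, define

$$\varphi(\lambda)=\max_c\ \min_{b\in\mathcal B}\ \big[g(c,b)+\lambda\Delta(c,b)\big].\tag{4}$$

The objective depends on $c$ only through the law of $A$ and the $|\mathcal B|$ values of $H(YZ|X)$. These are averages of continuous functions of $X$. By Carathéodory's theorem, $|\mathcal A|+|\mathcal B|$ support points suffice and the maximum is attained.

Let $\mathcal B_0$ be the set of actions with which Eve learns the common feedback. That is, $b\in\mathcal B_0$ if there is a function $f_b$ with $Y=f_b(Z)$ almost surely under $(a,b)$, for every $a$. With the convention $\min\emptyset=+\infty$, put

$$v_0=\max_{x\in\mathcal X}\min_{b\in\mathcal B_0}g(x,b),\qquad v^*=\min\Big\{v_0,\ \inf_{\lambda\ge0}\varphi(\lambda)\Big\}.\tag{5}$$

#### 1) Lower Bound

**Theorem 1 (KG Lower Bound).** *Suppose the monitoring is identifiable. For every $\epsilon>0$ there are an integer $N$ and a team profile $\sigma$, depending only on the common feedback, such that $\gamma_n(\sigma,\tau)\ge v^*-\epsilon$ for all $\tau$ and all $n\ge N$.*

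*Proof:* The team keeps a stock of key bits and attaches to it a price $\lambda$, which rises as the stock falls. In each block it spends key to play a correlation system that is good at the current price. It then estimates from the feedback how much secrecy remains, and extracts that many new bits. The details are in Appendix A. ∎

The term $H(Y|XZ)$ in (3) is the key rate supplied by the feedback, as in the perfect feedback case of [1]. The term $I(X;Z)$ is the part of the old key that leaks to Eve, and the rest of the old key is recycled. Thus (4) is a one-shot game in which net key production is paid for at price $\lambda$. The term $v_0$ appears because Eve may be able to keep the team from acquiring its first secret bit.

#### 2) Upper Bound

**Theorem 2.** *Suppose the monitoring is factorizable. For every team profile $\sigma$ and every $\epsilon>0$, Eve has a pure strategy $\tau$ such that $\gamma_n(\sigma,\tau)\le v^*+\epsilon$ for all $n\ge1$.*

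*Proof:* See Appendix B. ∎

#### 3) Exact Value

**Theorem 3.** *If the monitoring is factorizable and identifiable, then $v=v^*$. If in addition $Y$ determines $A$, then*

$$v=\inf_{\lambda\ge0}\ \max_c\ \min_{b\in\mathcal B}\ \Big\{g(c,b)+\lambda\big[H(Y|XZ)-I(X;Z)\big]\Big\}.\tag{6}$$

*Proof:* Theorems 1 and 2 give the first claim. For the second, we show that $\inf_\lambda\varphi(\lambda)\le v_0$ whenever $Y$ determines $A$. We may assume $\mathcal B_0\ne\emptyset$.

Fix $c$ and let $\rho=I(X;A)$. For $b\in\mathcal B_0$, the signal $Z$ determines $Y$ and hence $A$, so $\Delta(c,b)\le-\rho$. By Pinsker's inequality, the law of $A$ is within $\ell_1$ distance $\sqrt{2\rho}$ of some $x$ in the support of $c$. Therefore
$$\min_{b\in\mathcal B_0}\big[g(c,b)+\lambda\Delta(c,b)\big]\le v_0+\|g\|\sqrt{2\rho}-\lambda\rho\le v_0+\frac{\|g\|^2}{2\lambda}.$$
Maximize over $c$ and let $\lambda\to\infty$. ∎

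**Remark 1.** The strategies in Theorems 1 and 2 do not depend on the horizon, so $v^*$ is the uniform maxmin. Discounted payoffs are averages of the $\gamma_n$. Hence $v^*$ is also the limit of the discounted maxmin values.

**Remark 2.** The term $v_0$ is needed in general. If there are no signals at all, then $\varphi\equiv v_{\rm cor}$, whereas $v=v_0=v_{\rm ind}$.

### B. General Private Monitoring

**Theorem 4.** *No algorithm decides, given $g$ and $W$, whether $v=v_{\rm cor}$. This remains true for payoffs in $\{0,-1,-2\}$ and deterministic signals that do not depend on Eve's action.*

*Proof:* See Appendix C. ∎

**Remark 3.** The quantity $v^*$ is defined by a first-order formula over the reals with exponentiation, and this formula can be written down from the game. That theory is decidable if Schanuel's conjecture holds [20]. Under the conjecture, therefore, no effectively constructed formula of this kind equals $v$ for all monitoring structures, or even for all identifiable ones.

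## IV. Results for Some Game and Monitoring Models

We first recover earlier results. We then solve a game in which Eve pays to observe, and finish with a game in which identifiability fails and $v<v^*$.

### A. Eve Has No Control over the Key Rate

**Proposition 1.** *Suppose that the monitoring is factorizable and identifiable, that $Y$ determines $A$, and that $\Delta(c,b)=\Delta(c)$ does not depend on $b$. Let $\mathcal K$ be the convex hull of the pairs $(\min_b g(c,b),\Delta(c))$. Then*
$$v=\max\{\pi:(\pi,d)\in\mathcal K,\ d\ge0\}.$$

*Proof:* The set $\mathcal K$ is compact, and $\varphi(\lambda)=\max_{\mathcal K}(\pi+\lambda d)$. Apply the minimax theorem to (6). ∎

With $Y=(A,B,Z)$ and $Z$ depending only on $A$, this is the main theorem of [2].

**Remark 4.** If the monitoring is factorizable and $Y$ is constant, then $\mathcal B_0=\mathcal B$, and Theorem 2 gives $v=v_{\rm ind}$. The same holds if (2) is satisfied after Eve garbles her signal, since she can do the garbling herself. This is the sufficient condition of [8].

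### B. Limited Randomness and Costly Observation

Consider a single player who cannot randomize, so that each action is a function of the past feedback.

**Proposition 2.** *Suppose that $Y$ determines $B$ and that $H(Y|Z)>0$ under every pair $(a,b)$. Then the maxmin value over deterministic strategies is*

$$\inf_{\lambda\ge0}\ \max_{p(a)}\ \min_b\ \Big\{g(p,b)+\lambda\big[H(Y|AZ)-I(A;Z)\big]\Big\}.\tag{7}$$

*Proof:* Replace $\mathcal X$ by the set of pure actions, and note that $\mathcal B_0=\emptyset$. Appendix B only needs $X_t\in\mathcal X$, which holds because $A_t$ is a function of $Y^{t-1}$.

Appendix A uses the structure of $\mathcal X$ only in Lemma 1. Here every $c$ is estimable, since $\Delta(c,B)$ is a function of $Y$. Any pure action can serve as $x_0$, since $\Delta(x_0,b)>0$ for all $b$. The resulting strategy is deterministic. ∎

As an application, let the player observe Eve's action and a secret i.i.d. source of entropy $R>0$ per stage, and choose $a\in\{0,1\}$. Eve chooses a guess $b_1\in\{0,1\}$ and whether to watch, $b_2\in\{0,1\}$. She sees $a$ if $b_2=1$ and nothing otherwise. The payoff is $g=\mathbf 1\{a\ne b_1\}+\kappa b_2$. If watching is free, the value is $\min\{R,1\}/2$, as follows from [10].

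**Proposition 3.** *For $\kappa>0$, the value of this game is*

$$\min\Big\{\tfrac12,\ \inf_{\lambda\ge\kappa}\Big[\lambda R+\max\big\{h_2^{-1}(\kappa/\lambda),\ \tfrac12+\kappa-\lambda\big\}\Big]\Big\}.\tag{8}$$

*As $R\to0$ with $\kappa$ fixed, it equals $(1+o(1))\sqrt{8\kappa R/\log(1/R)}$.*

*Proof:* Let $p\le1/2$ be the probability of the less likely action. The inner minimum in (7) is
$$\lambda R+p-|\lambda h_2(p)-\kappa|^+.$$
For $\lambda\le\kappa$ its maximum is $\lambda R+1/2$. For $\lambda>\kappa$ it increases up to $p=h_2^{-1}(\kappa/\lambda)$ and is convex from there to $1/2$. This gives (8).

For small $R$, the value (8) tends to zero, so only large $\lambda$ matter. It then equals the infimum over $p$ of $p+\kappa R/h_2(p)$. Taking $p=\sqrt{2\kappa R/\log(1/R)}$ gives the upper estimate.

Any $p$ that does at least as well has $p\le\sqrt R$ and $h_2(p)\ge\kappa\sqrt R$. Hence $p=R^{1/2+o(1)}$ and $h_2(p)=(\tfrac12+o(1))\,p\log(1/R)$. The inequality of arithmetic and geometric means gives the lower estimate. ∎

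### C. Undetectable Eavesdropping

Two members choose $a_i\in\{0,1,*\}$. Eve chooses a guess $b_1\in\{0,1\}$ and whether to tap, $b_2\in\{0,1\}$. The payoff is $g=b_2+f(a,b_1)$, where

$$f(a,b_1)=\begin{cases}0,&a_1=a_2=*,\\ 3,&a_1=a_2=1-b_1,\\ -1,&a_1=a_2=b_1,\\ -3,&a_1\ne a_2.\end{cases}$$

Everyone sees $A$. The team also sees a fresh uniform bit at each stage, which Eve sees only if she taps. Finally, an independent public audit announces Eve's action with probability $\theta$. The monitoring is factorizable, and it is identifiable exactly when $\theta>0$.

**Proposition 4.** *In this game $v^*=1$ for every $\theta$. Thus $v=1$ if $\theta>0$, whereas $v\le1/2$ if $\theta=0$.*

*Proof:* Here $\Delta(c,b)=1-b_2-I(X;A)$. For $\lambda\le1$, the uniform mixture of the pure profiles $(0,0)$ and $(1,1)$ gives $g+\lambda\Delta=1+b_2(1-\lambda)\ge1$. For $\lambda\ge1$, the profile $(*,*)$ gives $b_2+\lambda(1-b_2)\ge1$. Also $\varphi(0)\le1$, because Eve may guess uniformly without tapping. The proof of Theorem 3 shows that $v_0$ is redundant, so $v^*=1$.

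Let $\theta=0$. The law of the team's play then does not depend on Eve's strategy. Let $\alpha$ be the expected fraction of stages with $A_t\ne(*,*)$. If Eve never taps and guesses uniformly, the payoff is at most $\alpha$.

If she always taps, she knows the team's whole history and faces a product distribution at each stage. Let $u\ge w$ be the probabilities of the profiles $(0,0)$ and $(1,1)$, in decreasing order, and let $q=\Pr\{A_1\ne A_2\}$. Independence gives $q\ge2\sqrt{uw}\ge2w$. Guessing the likelier profile yields
$$\mathbb E f=-u+3w-3q\le-(u+w+q).$$
The payoff is then at most $1-\alpha$. Hence $v_n\le1/2$ for every $n$. ∎

## V. Summary and Concluding Remarks

We determined the individually rational payoff of repeated games with factorizable and identifiable monitoring, in which the punished player may influence every signal. Block-wise key generation from feedback is optimal once the key length and the use of the key adapt to the opponent.

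Neither condition can simply be removed. Without identifiability the formula can fail, and without factorization a basic question about the value is undecidable. We have not determined the value for factorizable monitoring that is not identifiable. Theorem 4 concerns exact equality and teams of unbounded size, so it leaves open both approximation and the case of two punishers.

## Appendix A: Proof of Theorem 1 (KG Lower Bound)

Fix $\epsilon\in(0,1)$. We construct a strategy for $J$ blocks of $n$ stages that guarantees $v^*-4\epsilon$.

### A. Choice of the Correlation Systems

Call $c$ *estimable* if there is a function $\psi_c$ on $\operatorname{supp}(c)\times\mathcal Y$ such that

$$\mathbb E_{p_{c,b}}\,\psi_c(X,Y)=\Delta(c,b)\quad\text{for all }b.\tag{9}$$

**Lemma 1.** *There are $\Lambda\ge0$, a profile $x_0\in\mathcal X$, and a map $\lambda\mapsto c_\lambda$ from $[0,\infty)$ to a finite set $\mathcal C$ of estimable systems, such that $c_\lambda=x_0$ for $\lambda\ge\Lambda$ and*

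$$g(c_\lambda,b)+\lambda\Delta(c_\lambda,b)\ge v^*-\epsilon\quad\text{for all }\lambda\ge0\text{ and all }b.\tag{10}$$

*Proof:* A system $c$ whose support contains a full-rank profile $x$ is estimable. Indeed, $\Delta(c,b)$ depends only on the mode of $b$. By linear independence, (9) therefore has a solution of the form $\psi_c(x',y)=\mathbf 1\{x'=x\}\xi(y)$.

Let $x^*$ have full rank. Given any profile, move each of its factors along a segment toward the corresponding factor of $x^*$, with a common parameter. A maximal minor that is nonzero at $x^*$ is a nonzero polynomial in this parameter. Hence profiles with full rank and full support are dense in $\mathcal X$.

Choose such a profile $x_0$ with $g(x_0,b)\ge v^*-\epsilon$ for all $b\in\mathcal B_0$, which is possible since $v^*\le v_0$. We have $\Delta(x_0,b)=H(Y|Z)\ge0$. By full support, this is positive for $b\notin\mathcal B_0$. So $x_0$ satisfies (10) for all $\lambda$ from some $\Lambda$ on.

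For $\lambda\in[0,\Lambda]$, take a maximizer in (4) and mix it with a small mass at $x^*$. By continuity, the resulting estimable system satisfies (10) strictly. It therefore satisfies (10) on a neighborhood of $\lambda$. Finitely many such neighborhoods cover $[0,\Lambda]$. ∎

Write $H(c)$ for the entropy of $X\sim c$, and set

$$C=\max_{c\in\mathcal C}\big[H(c)+1+\max|\psi_c|\big],\quad \eta=\frac{\epsilon}{4(\Lambda+1)},\quad \mu=\frac{\epsilon}{C^2},\quad J=\Big\lceil\frac{(\Lambda+1)^2}{\mu\epsilon}\Big\rceil.\tag{11}$$

These constants do not depend on $n$, and $\mu C\le1$.

### B. Codebook Generation

Fix $c\in\mathcal C$. A block played with $c$ consumes $\ell_c$ key bits, where $\ell_c=0$ if $c$ is a point mass and $\ell_c=\lfloor n(H(c)+\eta)\rfloor$ otherwise. The number of bits it produces is

$$L_c(\mathbf x,\mathbf y)=\Big|\Big\lfloor nH(c)+\sum_{t=1}^n\psi_c(x_t,y_t)-2n\eta\Big\rfloor\Big|^+ .\tag{12}$$

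Both numbers lie in $[0,nC]$.

**Lemma 2.** *There is a sequence $\delta_n\to0$ such that, for all large $n$ and each $c\in\mathcal C$, there are deterministic maps $e_c$ and $F_c$ with the following properties.*

*(a) If $K$ is uniform on $\{0,1\}^{\ell_c}$, then $e_c(K)\in\operatorname{supp}(c)^n$ is $\delta_n$-close to an i.i.d. sequence with law $c$.*

*(b) The string $F_c(\mathbf x,\mathbf y)$ has $L_c(\mathbf x,\mathbf y)$ bits. Suppose that $\mathbf X$ is i.i.d. with law $c$, the team plays $X_t$ at stage $t$, and Eve uses any strategy. With $L=L_c(\mathbf X,\mathbf Y)$, the tuple $(\mathbf B,\mathbf Z,L,F_c(\mathbf X,\mathbf Y))$ is $\delta_n$-close to $(\mathbf B,\mathbf Z,L,\tilde K)$, where $\tilde K$ is uniform on $\{0,1\}^L$ given $(\mathbf B,\mathbf Z,L)$.*

*Proof:* Since $\mathcal C$ is finite, it suffices to treat one $c$.

(a) Take a set of at most $2^{n(H(c)+\eta/2)}$ sequences whose probability tends to one. Round their probabilities down to multiples of $2^{-\ell_c}$ and assign keys to them accordingly. Assign the remaining keys arbitrarily. The rounding loses mass at most $2^{1-n\eta/2}$. The case of a point mass is trivial.

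(b) Let $o=(\mathbf b,\mathbf z)$ denote Eve's view. Her strategy enters the joint law only through a factor that depends on $o$. So, whatever strategy she uses, the conditional law of $(\mathbf X,\mathbf Y)$ given $o$ is
$$P_o(\mathbf x,\mathbf y)=\prod_{t=1}^n p_{c,b_t}(x_t,y_t\mid z_t).$$
Call $(\mathbf x,\mathbf y)$ *bad for $o$* if $L_c(\mathbf x,\mathbf y)\ge1$ and $P_o(\mathbf x,\mathbf y)>2^{-L_c(\mathbf x,\mathbf y)-n\eta}$. Otherwise call it *good*.

We first bound the probability of a bad pair. Given all earlier stages and $B_t$, the triple $(X_t,Y_t,Z_t)$ has law $p_{c,B_t}$. Under that law $H(XY|Z)=H(c)+\Delta(c,B_t)$. By (9), the variables
$$\zeta_t=-\log p_{c,B_t}(X_t,Y_t\mid Z_t)-H(c)-\psi_c(X_t,Y_t)$$
are martingale differences. They are bounded by a constant independent of $n$ and of Eve's strategy. By (12), a bad pair has $\sum_t\zeta_t<-n\eta$. Chebyshev's inequality bounds the probability of this event by $O(1/n)$, uniformly in her strategy.

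Now draw the values $F_c(\mathbf x,\mathbf y)$ independently and uniformly from $\{0,1\}^{L_c(\mathbf x,\mathbf y)}$. Fix a view $o$, a length $l\ge1$, and a string $u\in\{0,1\}^l$. Let $m_{o,l}\le1$ be the $P_o$-mass of the good pairs with $L_c=l$. Let $m_{o,l,u}$ be the part of this mass that $F_c$ maps to $u$.

The variable $m_{o,l,u}$ is a sum of independent terms in $[0,2^{-l-n\eta}]$, with mean $2^{-l}m_{o,l}$. Bernstein's inequality gives
$$\Pr\big\{|m_{o,l,u}-2^{-l}m_{o,l}|>n^{-2}2^{-l}\big\}\le2\exp\big(-n^{-4}2^{n\eta}/3\big).$$
There are only exponentially many triples $(o,l,u)$. For large $n$, some choice of $F_c$ therefore avoids all these events, and we fix it.

Summing over $u$ and over $l\le nC$, good pairs contribute at most $C/n$ to the distance in (b). Bad pairs contribute at most their probability. ∎

### C. Strategy of the Team

At the start of block $j$, the members hold a common string $K_j$ of $Q_j$ bits, with $Q_1=0$. They proceed as follows.

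1. Compute the price $\lambda_j=|\Lambda+1-\mu Q_j/n|^+$, and let $c=c_{\lambda_j}$.
2. Remove the first $\ell_c$ bits of $K_j$ and apply $e_c$ to them, obtaining $\mathbf x$.
3. At stage $t$ of the block, member $i$ draws his action from the $i$th factor of $x_t$.
4. Append $F_c(\mathbf x,\mathbf y)$ to the remaining bits to form $K_{j+1}$.

Step 2 is always possible. If $Q_j\ge nC$, there are enough bits. Otherwise $\lambda_j>\Lambda$, so $c=x_0$ and no bits are needed. All quantities computed in these steps are functions of the common feedback, so the members agree on them.

### D. Key Leakage and Uniformity

Fix a strategy of Eve. Define an *ideal process* in which $\mathbf X$ is drawn afresh in each block, i.i.d. with law $c_{\lambda_j}$. In this process $Q_j$ is only a counter, updated by
$$Q_{j+1}=Q_j-\ell_c+L_c(\mathbf X,\mathbf Y).$$

Let $O_j$ be Eve's history before block $j$. Let $d_j$ be the total variation distance between the real triple $(O_j,Q_j,K_j)$ and the ideal pair $(O_j,Q_j)$ followed by $Q_j$ fresh uniform bits. Then $d_1=0$, and we claim that $d_{j+1}\le d_j+2\delta_n$.

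To see this, replace the real triple by the ideal one, at cost $d_j$, and condition on $(O_j,Q_j)$. The bits removed in step 2 are now uniform. The remaining bits are uniform and independent of everything that happens in the block, and Eve's continuation is a strategy for one block. By Lemma 2(a), replacing $\mathbf X$ by an i.i.d. sequence costs $\delta_n$. By Lemma 2(b), replacing the appended bits by fresh ones costs another $\delta_n$. The result is the ideal triple for block $j+1$.

The same argument shows that the actions in block $j$ are $(d_j+\delta_n)$-close in the two processes. Hence the expected average payoffs differ by at most

$$4J\|g\|\delta_n.\tag{13}$$

### E. Payoff Analysis

Consider the ideal process and assume $n\eta\ge1$. Let $G_j$ be the average payoff in block $j$, and let $D_j=(Q_{j+1}-Q_j)/n$, so that $|D_j|\le C$. By (12),
$$D_j\ge\frac1n\sum_{t=1}^n\psi_c(X_t,Y_t)-4\eta,\qquad c=c_{\lambda_j}.$$
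Given the past and $B_t$, the mean of $g(A_t,B_t)+\lambda_j\psi_c(X_t,Y_t)$ is $g(c,B_t)+\lambda_j\Delta(c,B_t)$. Since $\lambda_j\le\Lambda+1$, (10) and (11) give

$$\mathbb E[G_j+\lambda_jD_j]\ge v^*-2\epsilon.\tag{14}$$

Let $\Psi(q)=(|\Lambda+1-\mu q|^+)^2/(2\mu)$. Its derivative is $\mu$-Lipschitz and equals $-\lambda_j$ at $q=Q_j/n$. Hence
$$\Psi(Q_{j+1}/n)\le\Psi(Q_j/n)-\lambda_jD_j+\mu C^2/2.$$
Summing over $j$ and using $\Psi\ge0$, we obtain on every sample path

$$\frac1J\sum_{j=1}^J\lambda_jD_j\le\frac{(\Lambda+1)^2}{2\mu J}+\frac{\mu C^2}{2}\le\epsilon.\tag{15}$$

By (14) and (15), the expected average payoff of the ideal process is at least $v^*-3\epsilon$.

### F. Final Remarks

Choose $n$ so that (13) is at most $\epsilon$. The real strategy then guarantees $v^*-4\epsilon$ over $nJ$ stages against every strategy of Eve. Restarting it every $nJ$ stages guarantees $v^*-5\epsilon$ over every sufficiently long horizon. Since $\epsilon$ is arbitrary, Theorem 1 follows. ∎

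## Appendix B: Proof of Theorem 2 (Upper Bound)

Fix $\sigma$. We define a pure strategy of Eve by induction on the stage, so that each $B_t$ is a function of $Z^{t-1}$. Her play after histories of probability zero is arbitrary.

Suppose her strategy is defined before stage $t$. By (2), the probability of $(a^t,s^{t-1},y^{t-1},z^{t-1})$ is

$$\prod_{i=1}^k\Big[\prod_{u\le t}\sigma_i\big(a_{iu}\mid a_i^{u-1},s_i^{u-1},y^{u-1}\big)\prod_{u<t}w_i(a_{iu},s_{iu};b_u,y_u,z_u)\Big].$$

For fixed $(y^{t-1},z^{t-1})$, the $i$th factor involves only the variables of member $i$. Therefore the conditional law $X_t$ of $A_t$ given $(Y^{t-1},Z^{t-1})$ belongs to $\mathcal X$.

Let $c_t$ be the conditional law of $X_t$ given $Z^{t-1}$. It is a correlation system known to Eve. Whichever function of $Z^{t-1}$ she chooses as $B_t$,

$$\mathbb E\,g(A_t,B_t)=\mathbb E\,g(c_t,B_t).\tag{16}$$

Let $\Phi_t=H(Y^t|Z^t)$, with $\Phi_0=0$. Given $(Y^{t-1},Z^{t-1})$, the pair $(Y_t,Z_t)$ has the law induced by $(X_t,B_t)$. Given $Z^{t-1}$ alone, it has the law induced by $(c_t,B_t)$. The chain rule and (3) give

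$$\Phi_t-\Phi_{t-1}=H(Y_tZ_t|Y^{t-1}Z^{t-1})-H(Z_t|Z^{t-1})=\mathbb E\,\Delta(c_t,B_t).\tag{17}$$

Eve now has two options.

First, she may fix $\lambda\ge0$ and let $B_t$ minimize $g(c_t,b)+\lambda\Delta(c_t,b)$. The minimum is at most $\varphi(\lambda)$. Summing (16) and (17) yields
$$n\gamma_n(\sigma,\tau)+\lambda\Phi_n\le n\varphi(\lambda).$$
Since $\Phi_n\ge0$, we have $\gamma_n(\sigma,\tau)\le\varphi(\lambda)$ for all $n$.

Second, if $\mathcal B_0\ne\emptyset$, she may let $B_t$ minimize $g(c_t,b)$ over $\mathcal B_0$. Then $Y^{t-1}$ is a function of $Z^{t-1}$, so $c_t$ is a point mass. By (16), $\gamma_n(\sigma,\tau)\le v_0$ for all $n$.

By (5), one of these strategies holds the team to $v^*+\epsilon$. ∎

## Appendix C: Proof of Theorem 4 (Undecidability)

A real function $h$ on the nonempty subsets of $[1:m]$ is *almost entropic* if, for every $\epsilon>0$, there are finite-valued random variables $V_1,\dots,V_m$ with $|H(V_I)-h(I)|\le\epsilon$ for all $I$. Here $V_I=(V_i)_{i\in I}$. We use two known facts.

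- The almost entropic functions form a closed convex cone [21].
- No algorithm decides, given $m$ and an integer-valued $h$, whether $h$ is almost entropic [17].

We may assume that $h$ is nonnegative, monotone and subadditive, since otherwise it is not almost entropic. We may also assume that $r\triangleq h([1:m])\ge1$. We construct a game in which $v=v_{\rm cor}$ if and only if $h$ is almost entropic.

### A. The Game

The team consists of a *leader* and, for each nonempty $I\subseteq[1:m]$, a *copier* and a *decoder*. The leader receives no signal. His action consists of the following bit strings:

- $U_i$, of length $h(\{i\})$, for each $i$;
- $D_I$, of length $h(I)$, and $E_I$, of length $r-h(I)$, for each $I$;
- $M$, of length $r$.

Copier $I$ receives the signal $D_I$, and his action is a guess $\hat U_I$ of $U_I$. Decoder $I$ receives $(U_I,E_I)$, and his action is a guess $\hat M_I$ of $M$. Eve receives $M$, and her action is a guess $B$ of $M$. As in (1), the signals arrive after the actions of the stage are chosen. The payoff is

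$$g=-\mathbf 1\{B=M\}-\mathbf 1\{\hat U_I\ne U_I\text{ or }\hat M_I\ne M\text{ for some }I\}.\tag{18}$$

A uniform guess holds the team to $-2^{-r}$. A correlated team attains this with a uniform $M$ and no errors. Hence $v_{\rm cor}=-2^{-r}$.

### B. Necessity

Suppose $v=-2^{-r}$, and let $0<\epsilon\le1/2$. Some profile guarantees $-2^{-r}-\epsilon$ over some horizon $n$. The law of the team's play does not depend on Eve.

Let her guess the most likely value of $M_t$ given $M^{t-1}$. Her average success probability $P_g$ is at least $2^{-r}$. Therefore $P_g\le2^{-r}+\epsilon$, and the second event in (18) has average probability at most $\epsilon$. Entropy is at least min-entropy, so Jensen's inequality gives

$$H(M^n)\ge-n\log P_g\ge n\big[r-\log(1+2^r\epsilon)\big].\tag{19}$$

Put $\delta=h_2(\epsilon)+\epsilon mr$. By Fano's inequality at each stage and concavity, both $H(U_I^n|\hat U_I^n)$ and $H(M^n|\hat M_I^n)$ are at most $n\delta$. Each copier and decoder depends on the leader's play only through his own signals. Data processing then gives

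$$H(U_I^n)\le H(D_I^n)+n\delta\le n[h(I)+\delta],$$
$$H(M^n)\le H(U_I^nE_I^n)+n\delta\le H(U_I^n)+n[r-h(I)+\delta].$$

Together with (19), these imply
$$\Big|\frac1nH(U_I^n)-h(I)\Big|\le\delta+\log(1+2^r\epsilon)\quad\text{for all }I.$$
The function $I\mapsto H(U_I^n)/n$ lies in the cone of almost entropic functions. Letting $\epsilon\to0$ shows that $h$ does too.

### C. Sufficiency

Suppose $h$ is almost entropic, and let $0<\epsilon<1/2$. Take $V_1,\dots,V_m$ as in the definition, and call $N$ i.i.d. copies of them a *sample*.

For a memoryless source, any rate above the entropy allows recovery with vanishing error. With side information at the decoder, the same holds above the conditional entropy. At any rate below the entropy, one can extract bits that are asymptotically uniform in total variation [22]. With $T=\lceil3\epsilon N\rceil$, we thus obtain the following functions of a sample, with errors $o(1)$ as $N\to\infty$:

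- for each $I$, a description $\alpha_I$ of $V_I^N$, computed from $V_I^N$, with $Nh(I)+T$ bits;
- for each $I$, a string $\beta_I$ of $N(r-h(I))+T$ bits which, together with $V_I^N$, determines the sample;
- a nearly uniform string of $N'=\lfloor N(1-2\epsilon)\rfloor$ symbols of $r$ bits each.

Call the last $T$ bits of $\alpha_I$ or $\beta_I$ its *tail*, and the rest its *head*.

Each block has $N$ main stages followed by $2^m(m+1)T$ extra stages. In the extra stages the leader sends tails. Each decoder's signal carries at least $r\ge1$ bits per stage, by subadditivity. The leader can therefore serve the decoders in turn, sending $m+1$ tails to each. At the same time, he can send one tail to each copier with $h(I)\ge1$. A copier with $h(I)=0$ has only one action and needs nothing.

The leader draws a fresh sample for each $j\ge1$ and uses it over three blocks.

1. In block $j$, he sends the head of $\alpha_I$ through $D_I$, followed by its tail. Copier $I$ recovers $V_I^N$.
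2. In block $j+1$, he plays the head of $\alpha_{\{i\}}$ as $U_i^N$ and the head of $\beta_I$ as $E_I^N$. Each copier computes $U_I^N$ and plays it. The leader then sends decoder $I$ the tails of $\beta_I$ and of $\alpha_{\{i\}}$ for $i\in I$. That decoder recovers the sample.
3. In the first $N'$ stages of block $j+2$, the leader and all decoders play the extracted symbols. At stages not covered by this rule, the leader sets $M=0$.

The three steps use different components of the actions, so they run concurrently for successive samples.

Consider one of the first $N'$ stages of any block after the second. The team makes an error with probability $o(1)$. Eve has seen only symbols extracted from independent samples and earlier symbols of the current string, so she succeeds with probability at most $2^{-r}+o(1)$.

The other stages form a fraction $O(\epsilon)$ of each block, with a constant depending only on $m$, and their payoff is at least $-2$. Letting $N\to\infty$ and then $\epsilon\to0$ gives $v=-2^{-r}$.

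The game is computable from $h$. An algorithm deciding whether $v=v_{\rm cor}$ would therefore contradict [17]. ∎
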